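# Counting finite invariant sets and orbit portraits of x ↦ kx (mod 1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Zakeri classified and counted the periodic orbits of $x\mapsto kx \pmod 1$ with a given combinatorial type. We extend their theorem to all finite forward invariant sets. We then treat the problem that motivated it: how periodic orbits combine into patterns of co-landing rays. For every periodic angle of period at least 2, we give an exact formula for the number of angles that can be joined to it by a non-crossing cycle of chords. We also find the asymptotic number of orbit portraits of period $n$, in every degree, for every rotation number and every number of cycles of rays.

## 1. Introduction

Fix $k\ge2$ and let $m(x)=kx$ on $\mathbb T=\mathbb R/\mathbb Z$, viewed as the boundary of the closed disk. Finite subsets of $\mathbb T$ are *unlinked* if their convex hulls are disjoint.

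A (formal orbit) *portrait of period $n$* is a collection of $n$ pairwise unlinked finite sets, each with at least two points, which can be indexed as $A_i$, $i\in\mathbb Z/n$, so that $m:A_i\to A_{i+1}$ is a bijection preserving cyclic order. The map $m^n$ rotates $A_0$ with a rotation number $p/q$ in lowest terms, where $q=1$ for the identity. Then $|A_0|=qc$, where $c$ is the number of cycles of $m$ in the portrait. Portraits describe the co-landing of periodic rays of degree $k$ polynomials (see §7).

### Previous results

* Petersen and Zakeri [PZ1] parametrized the orbits realizing an $N$-cycle with descent number $d$ and symmetry order $s$. Its combinatorial type has $\frac{k-1}{s}\binom{N+k-d-1}{N-1}$ realizations. Zakeri [Z] used this to enumerate cycles by descent number.
* Portraits of period 1 are rotation sets. They were classified by Goldberg [G]; see also [MMQW] for their enumeration.
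* Portraits of quadratic polynomials are described by the Douady–Hubbard theory [M]. Those of unicritical polynomials are described in [EMS].
* In general, Kiwi [K, Ch. 1] proved that $c\le k$, and that $c\le k-1$ if $q>1$.
* Special families in higher degree have been studied. These include portraits with $c=k$, called identity return $k$-gons [CHMMO, BFHM], and cubic pairs of orbits with quadratic combinatorics [PZ2].

I know of no previous count, exact or asymptotic, of all portraits of a given type for general period in any degree $k\ge3$.

### New results

Let $\sigma:\mathbb Z/N\to\mathbb Z/N$ be **any** map, with residues represented by $1,\dots,N$. Define $\delta_i\in\{1,\dots,N\}$ by $\delta_i\equiv\sigma(i+1)-\sigma(i)$, and put $d=\frac1N\sum\delta_i$. For a permutation, $d$ is the descent number. Call a cycle $C$ of $\sigma$ *rigid* if $\delta_i=1$ for all $i\in C$. Let $s$ be the number of rotations of $\mathbb Z/N$ commuting with $\sigma$. Put $a=1$ if $\sigma(1)\le\sigma(N)<N$, and $a=0$ otherwise.

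A *realization* of $\sigma$ is a tuple of distinct points $x_1,\dots,x_N$ in positive cyclic order with $m(x_i)=x_{\sigma(i)}$. It is *normalized* if $0\le x_1<\dots<x_N<1$. Its *winding vector* is
$$\nu_i=k\,|(x_i,x_{i+1})|-|(x_{\sigma(i)},x_{\sigma(i+1)})|,$$
where an arc $(x,x)$ has length 1.

**Theorem 1.** *The winding vectors of realizations of $\sigma$ are exactly the $\nu\in\mathbb Z_{\ge0}^N$ with $\sum\nu_i=k-d$ that do not vanish identically on any rigid cycle. Each belongs to exactly $k-1$ realizations. These differ by rotations, and exactly $\nu_N+a$ of them are normalized. The number of subsets of $\mathbb T$ underlying realizations of $\sigma$ is*
$$\frac{k-1}{s}\,[t^{k-d}]\ \frac{\prod_{C\text{ rigid}}\bigl(1-(1-t)^{|C|}\bigr)}{(1-t)^N}.$$

For an $N$-cycle the condition on rigid cycles is automatic, and we recover the Realization and Counting Theorems of [PZ1].

Theorem 1 is elementary and treats one combinatorial type at a time. The next two theorems are the main results. They count portraits of all combinatorial types together.

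Let $O=\{a_i\}_{i\in\mathbb Z/n}$ be an orbit of exact period $n\ge2$, with $a_{i+1}=m(a_i)$. A *partner* of $a_0$ is a point $b\notin O$ with $m^n(b)=b$ such that the $n$ chords $[a_i,m^i(b)]$ are pairwise disjoint. Define:

* $I(O)$, the number of partners of $a_0$;
* $R(O)$, the number of portraits with vertex set $O$ (at most one for each proper divisor of $n$);
* $Z(O)$, the number of $(e_i)\in(\mathbb Z/k)^n$ for which the possibly degenerate chords $[a_i,a_i+e_i/k]$ are pairwise disjoint.

**Theorem 2.** $I(O)+2R(O)=Z(O)-1$.

At most $k-1$ of the $e_i$ can be nonzero, and $Z(O)$ can be read off from $\sigma$ and $\nu$ (see §2). For $k=2$ we get $I+2R=n$, as given by the Douady–Hubbard pairing of periodic angles.

For $k=3$, two points of $O$ carry one disjoint pair of nondegenerate chords if their distance is less than $1/3$, and two such pairs otherwise. Hence
$$I(O)+2R(O)=2n+\binom n2+\#\{\{x,y\}\subset O:\operatorname{dist}(x,y)>1/3\}.$$
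For example, $O=\{1,3,9\}/26$ has $R=1$, so $I=7$. The partners of $1/26$ are $\{2,12,18,19,21,24,25\}/26$.

**Theorem 3.** *Fix $k$, $p/q$ and $c$ with $qc\ge2$. As $n\to\infty$, the number of portraits of period $n$ with rotation number $p/q$ and $c$ cycles is*
$$\bigl(\gamma+O(n^{-1/3})\bigr)\,n^{k-2}k^{n-1},\qquad 
\gamma=\frac1{(k-1)!\,qc}\sum_{i=1}^c(-1)^{c-i}\binom ci\tau(qi),$$
*where*
$$\tau(y)=(2y-2)^{k-1}-(y-2)^{k-1}+\mathbf 1_{q=1}\;y\,(y-2)^{k-1}.$$
*The constant $\gamma$ is positive exactly in the range allowed by Kiwi's bounds.*

In particular, there are asymptotically $n^{k-2}k^{n-1}$ cycles of identity return $k$-gons of period $n$. For cycles of chords ($q=1$, $c=2$) the constant is $\gamma=2^{k-2}/(k-1)!$.

Pulling back chords along critical portraits is a standard technique [T, K], and the word "minor" below is borrowed from Thurston. Encoding an order by digits, as in rule (2), is the device used by Gessel and Reutenauer [GR]. The new steps are the exchange in Lemma 6 and the cancellation in Proposition 9.

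## 2. Proof of Theorem 1

A realization lifts to a strictly increasing $X:\mathbb Z\to\mathbb R$ with
$$X(i+N)=X(i)+1,\qquad kX(i)=X(F(i)).\tag{1}$$
Here $F:\mathbb Z\to\mathbb Z$ is strictly increasing, $F\equiv\sigma\pmod N$, and $F(i+N)=F(i)+kN$. We have $F(i+1)-F(i)=\delta_i+N\nu_i$. Thus such maps $F$ correspond to a choice of $\nu\ge0$ with $\sum\nu_i=k-d$ and a choice of $F(1)\equiv\sigma(1)$.

Given $F$, the function $F(i)-ki$ is bounded. So $X(i)=\lim_t F^t(i)/(Nk^t)$ exists, is weakly increasing, and solves (1). It is the only solution, since the difference $D$ of two solutions is bounded and satisfies $D\circ F=kD$.

If $\nu$ vanishes on a rigid cycle $C$, then for $i\in C$ the number $X(i+1)-X(i)$ equals $k^{|C|}$ times itself, so it is zero.

Conversely, suppose $X$ is not injective. Its fibers are finite intervals, and $F$ maps each fiber injectively into a fiber. Modulo $N$ there are finitely many fibers. Iterating a nontrivial fiber therefore leads to a cycle of fibers of equal size at least 2, mapped to one another by increasing bijections. Their least elements form a rigid cycle on which $\nu=0$.

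Replacing $F$ by $F+N$ adds $1/(k-1)$ to $X$. So each allowed $\nu$ gives exactly $k-1$ realizations.

Since $(k-1)X(i)=X(F(i))-X(i)$, the normalization $X(0)<0\le X(1)$ means that $F(0)<0$ and $F(1)\ge1$. Write $F(1)=\sigma(1)+Ne$. Then $F(0)=\sigma(1)-\delta_N+N(e-\nu_N)$. The number $\sigma(1)-\delta_N$ lies in $(-N,N)$ and is negative exactly when $a=1$. So the condition is $0\le e<\nu_N+a$.

Finally, the series in the theorem is the generating function of the allowed $\nu$, and each underlying set has $s$ labelings that realize $\sigma$. ∎

For an orbit $O$, the map $j\mapsto X(j)/k$ identifies $\mathbb Z/kN$ with $m^{-1}(O)$ and preserves cyclic order. Hence $Z(O)$ counts the families of disjoint chords $[F(i),F(i)+Ne_i]$ in $\mathbb Z/kN$.

## 3. Critical chords

A *critical set* is a set of at least two points on which $m$ is constant. The hulls of pairwise unlinked critical sets $\Theta_j$ cut the disk into $1+\sum(|\Theta_j|-1)$ regions. Each region meets $\mathbb T$ in a set whose length is a positive multiple of $1/k$. So there are at most $k-1$ such sets, and if there are $k-1$ then each has two points.

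In this last case we call the $k-1$ chords a *critical portrait*, and their images its *critical values*. The regions then partition $\mathbb T$ into $k$ *sectors*, which we take to be unions of half-open arcs $[x,y)$. The map $m$ sends each sector bijectively onto $\mathbb T$, preserving cyclic order.

The next lemma is a form of a classical count of Hurwitz and Dénes.

**Lemma 4.** *There are $k^{k-2}$ critical portraits with given distinct critical values $\theta_1,\dots,\theta_{k-1}\in(0,1)$.*

*Proof.* The dual tree of the chords has edges labeled $1,\dots,k-1$, and we root it at the sector of 0. Conversely, given such a tree, place a copy of $\mathbb T$ at each vertex. Travel positively from 0 in the root copy, and cross the edge $j$ whenever you reach $\theta_j$ in a copy incident to it. This tour covers each copy once. Rescaled to length 1, it recovers the chords as the pairs of crossing times.

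Moving each edge label to the endpoint farther from the root identifies these trees with the labeled trees on $k$ vertices. Cayley's formula finishes the proof. ∎

Given a critical portrait, a *$t$-class* is the set of $x$ for which $x,m(x),\dots,m^{t-1}(x)$ lie in prescribed sectors. It is a finite union of half-open arcs of total length $k^{-t}$, and $m$ maps it onto a $(t-1)$-class.

**Lemma 5.** *For each $t\ge1$, some $t$-class is a single arc.*

*Proof.* Take two $t$-classes, and let $s$ be the first time at which their sectors differ. Then $m^s$ is injective and preserves cyclic order on their union, and it sends them into different sectors. So the two classes do not interleave. A finite non-interleaving partition of the circle into unions of arcs has a part that is an arc. ∎

Fix an orbit $\{a_i\}$ of exact period $n\ge2$ and an integer $M\ge1$. A *family* is an array of points $b_i^r$, for $i\in\mathbb Z/n$ and $0\le r\le M$, such that $b_i^0=a_i$ and the sets $P_i=\{b_i^0,\dots,b_i^M\}$ are pairwise unlinked. Repetitions within one $P_i$ are allowed. The family has *type* $K\subset\mathbb Z/n$ if, for all $r$,
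$$m(b_i^r)=a_{i+1}\quad(i\in K),\qquad m(b_i^r)=b_{i+1}^r\quad(i\notin K).$$
Let $Z_M$ be the number of families of type $\mathbb Z/n$. Thus $Z_1=Z(O)$.

**Lemma 6 (exchange).** *Let $J\ne\emptyset$ and prescribe the points $b_j^r$ for $j\in J$. The number of families of type $J$ with these points equals the number of families of type $\mathbb Z/n$ with these points.*

*Proof.* It suffices to compare the types $K$ and $K\cup\{i\}$, where $J\subset K$, $i\notin K$ and $i-1\in K$. Fix all points of index $h\ne i$, with the $P_h$ pairwise unlinked. Their equations do not involve $b_i^1,\dots,b_i^M$, because $i-1\in K$.

If $a_i$ lies in some $P_h$, neither type has a completion. Otherwise let $U$ be the component containing $a_i$ of the closed disk minus the hulls of the $P_h$. It is convex. A completion of type $K$ is a choice, for each $r\ge1$, of a preimage of $b_{i+1}^r$ in $U$. For the other type we choose preimages of $a_{i+1}$ instead. So it suffices to show that all points of $P_{i+1}$ have equally many preimages in $U$.

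The set $\mathbb T\setminus U$ is a disjoint union of closed arcs $[x,y]$, possibly degenerate, each with both ends in one $P_h$. The number of preimages of a point $z$ in $[x,y]$ is constant as $z$ ranges over a component of $\mathbb T\setminus\{m(x),m(y)\}$. If $h=i-1$, then $\{m(x),m(y)\}=\{a_i\}$. Otherwise this set lies in $P_{h+1}$, and $h+1\ne i,i+1$. In both cases it is unlinked with $P_{i+1}$, so $P_{i+1}$ lies in one component. ∎

For $J\neq\emptyset$, let $W(J)$ be the set of families of type $J$ with $P_j\ne\{a_j\}$ for all $j\in J$.

## 4. Diagrams and the proof of Theorem 2

Lemma 6 does not apply to $J=\emptyset$, which is the case we need. We reach that case by a cancellation.

Consider the symbols $(i,r)$, grouped into *blocks* $B_i=\{(i,r):0\le r\le M\}$. A *diagram* consists of:

* a digit $e(x)\in\{0,\dots,k-1\}$ for each symbol $x$;
* a relation $\prec$ between symbols of different blocks, which is the restriction of a linear order in which no two blocks interleave.

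Interleaving means $x<y<x'<y'$ with $x,x'$ in one block and $y,y'$ in another. No order within a block is recorded. The *base word* of the diagram is $\alpha_i=e(i,0)$.

A block is *split* if its digits are not all equal. It is *tight* if each symbol outside it precedes all of it or follows all of it. An index $j$ is a *minor* if $B_j$ is split and $B_{j+1}$ is tight.

For $J\subset\mathbb Z/n$, put $S_J(i,r)=(i+1,0)$ if $i\in J$, and $S_J(i,r)=(i+1,r)$ otherwise. A diagram is *$J$-valid* if $B_j$ is split for all $j\in J$ and, for $x,y$ in different blocks,
$$x\prec y\iff e(x)<e(y),\ \text{ or }\ e(x)=e(y)\text{ and }S_Jx\prec S_Jy.\tag{2}$$
This is the rule obeyed by points of $[0,1)$ under $m$, with $e(x)=\lfloor kx\rfloor$.

Put $\omega(x)=e(x)\,e(S_Jx)\,e(S_J^2x)\cdots$. By (2), $x\prec y$ implies $\omega(x)\le\omega(y)$ lexicographically.

The base word of a $J$-valid diagram is *primitive*, meaning that it has least period $n$. Indeed, if it had a smaller period $n'$, then (2) would make $(i,0)\prec(i+n',0)$ true for all $i$ or false for all $i$. This is impossible in a linear order. If $J=\emptyset$, the same argument applies to every row $(e(i,r))_i$. In particular, the base $k$ expansions $a_i=0.\alpha_i\alpha_{i+1}\cdots$ define an orbit of exact period $n$.

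**Lemma 7.** *For $J\ne\emptyset$, the $J$-valid diagrams with a given primitive base word correspond bijectively to the elements of $W(J)$.*

*Proof.* A family in $W(J)$ gives a $J$-valid diagram, using first digits and the order of $[0,1)$.

Conversely, given a $J$-valid diagram, let $b_i^r=0.\omega(i,r)$. After $n$ digits this expansion is that of $a_i$. So it is the unique expansion of $b_i^r$, and points from different blocks are distinct. They are therefore ordered by $\prec$, and they form a family in $W(J)$. The two constructions are mutually inverse. ∎

**Lemma 8.** *Consider a $J$-valid diagram.*

1. *If some block is split, there is a minor.*
2. *If $j$ is a minor, the diagram is also $(J\triangle\{j\})$-valid.*
3. *There are at most $k-1$ minors.*

*Proof.* (1) A block of minimal span in the linear order is tight. If $B_{i+1}$ is tight and $B_i$ is not split, then $B_i$ is tight by (2). Moving backward from a tight block until we meet a split one, we find a minor.

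(2) The change only alters which elements of $B_{j+1}$ are the successors of the elements of $B_j$. Since $B_{j+1}$ is tight, no comparison in (2) changes.

(3) By part 2 we may assume that $J$ contains all the minors. If there are any, Lemma 7 gives $|J|$ pairwise unlinked critical sets $P_j$. ∎

**Proposition 9.** *The number of $\emptyset$-valid diagrams with a given primitive base word is $Z_M$.*

*Proof.* Let $V(J)$ count the $J$-valid diagrams with this base word. Compute $\sum_J(-1)^{|J|}V(J)$ one diagram at a time. By Lemma 8, a diagram with a split block contributes 0. A diagram with no split block can be valid only for $J=\emptyset$. Exactly one such diagram is valid, namely the one whose blocks are ordered like the $a_i$. Hence
$$\sum_J(-1)^{|J|}V(J)=1.$$

Let $Z_M(J)$ count the families of type $\mathbb Z/n$ with $P_j\ne\{a_j\}$ for all $j\in J$. By inclusion–exclusion, $\sum_J(-1)^{|J|}Z_M(J)=1$. Lemmas 6 and 7 give $V(J)=Z_M(J)$ for every $J\ne\emptyset$. So the terms with $J=\emptyset$ also agree. ∎

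**Proof of Theorem 2.** Take $M=1$. We sort the $Z(O)$ diagrams of Proposition 9 by their second row $\beta$, which is primitive.

The case $\beta=\alpha$ gives one diagram.

If $\beta$ is not a cyclic shift of $\alpha$, all the sequences $\omega(x)$ are distinct, so they determine $\prec$. These diagrams correspond to the partners $b=0.\beta_0\beta_1\cdots$.

It remains to consider $\beta_i=\alpha_{i+h}$ with $h\not\equiv0$. The only ties in $\omega$ are between $(i,1)$ and $(i+h,0)$, and (2) says that they are broken in the same way for all $i$. So we must count the pairs $(h,\pm)$ for which the chords $[a_i,a_{i+h}\pm\eta]$ are disjoint for small $\eta>0$.

For such a pair, put $n'=\gcd(h,n)$ and $A_r=\{a_i:i\equiv r \bmod n'\}$. The chords $[a_i,a_{i+h}]$ do not cross, and they form one closed path through each $A_r$. So these paths are the boundaries of the hulls, and the $A_r$ are unlinked. On each $A_r$, the map $a_i\mapsto a_{i+h}$ is thus the cyclic successor or predecessor. If $|A_r|\ge3$, disjointness forces the successor for the sign $-$ and the predecessor for the sign $+$. This map commutes with $m$, so the $A_r$ form a portrait.

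Conversely, the successor map of a portrait with vertex set $O$ commutes with $m$, so it has the form $a_i\mapsto a_{i+h}$. This portrait arises from exactly the two pairs $(h,-)$ and $(-h,+)$, also when $|A_r|=2$. Therefore $Z(O)=1+I(O)+2R(O)$. ∎

## 5. Almost all diagrams have k−1 minors

From now on $n$ is large, and implied constants may depend on $k$ and $M$. Put
$$Q=\binom n{k-1}k^{n-1},\quad \varepsilon=n^{-1/3},\quad t=\lceil\tfrac13\log_kn\rceil,\quad T=\lceil3\log_kn\rceil,\quad L=\lfloor\sqrt n\rfloor.$$

A *seed* consists of a primitive word $\alpha$, a set $J$ of $k-1$ indices, and chords $[a_j,b_j]$, $j\in J$, that form a critical portrait. Its critical values are the $a_{j+1}$. By Lemma 6, a seed extends to a family $\{a_i,b_i\}$ in $W(J)$ with $M=1$. For $i\notin J$ the points $a_i$ and $b_i$ lie in the same sector, so the extension is unique.

Call the index intervals $[j-L,j]$, $j\in J$, *windows*. A seed is *good* if:

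* **(a)** the elements of $J$ are at cyclic distance more than $2L$ from each other;
* **(b)** the $n$ words $\alpha_i\cdots\alpha_{i+T-1}$ are distinct;
* **(c)** for each $i$ outside the windows, $a_i$ and $b_i$ have the same first $T$ digits.

**Lemma 10.** *There are $(2^{k-1}+O(\varepsilon))Q$ seeds, and all but $O(\varepsilon Q)$ of them are good.*

*Proof.* Choose $J$ and $\alpha\in\{0,\dots,k-1\}^{\mathbb Z/n}$ uniformly at random. There are $kQ$ such pairs, and each carries a bounded number of seeds. So we may discard events of probability $O(\varepsilon)$.

*Step 1: typical pairs.* Condition (a) fails with probability $O(L/n)$. Fix $J$ satisfying it.

For $i\ne h$, the equalities $\alpha_{i+s}=\alpha_{h+s}$, $0\le s<T$, form a forest on $\mathbb Z/n$, because $T<n/2$. They hold with probability $k^{-T}$. So (b) fails with probability at most $1/n$. Note that (b) implies that $\alpha$ is primitive.

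We need two further conditions.

* **(d)** The points $a_{j+s}$, for $j\in J$ and $1\le s\le6$, are more than $k^{3-t}$ apart.
* **(e)** For each $j\in J$ and each word $z$ of length $t+2$, there is an index $i$ with $[i-T,i+t+1]\subset[j-L,j-1]$ such that $\alpha_i\cdots\alpha_{i+t+1}=z$ and
$$\alpha_{i-s}\cdots\alpha_{i-1}\ne\alpha_{h+1}\cdots\alpha_{h+s}\qquad(h\in J,\ 2\le s\le T).$$

In (d), two points belonging to different $j$ have independent first $T$ digits. Two belonging to the same $j$ differ by $(k^u-1)a_i$ for some $i$ and some $1\le u\le5$. So (d) fails with probability $O(k^{-t})=O(\varepsilon)$.

For (e), condition on the $T$ digits following each $h\in J$. By (a), these lie outside the windows. For given $j$ and $z$, the window contains $\lfloor L/(T+t+2)\rfloor$ disjoint, hence independent, trials. Each succeeds with probability at least
$$k^{-t-2}\Bigl(1-(k-1)\sum_{s\ge2}k^{-s}\Bigr)\ge\tfrac12k^{-t-2}.$$
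So (e) fails with probability $O\bigl(n^{1/3}\exp(-\kappa n^{1/6}/\log n)\bigr)$ for some $\kappa>0$. This is $O(\varepsilon)$.

*Step 2: the number of seeds.* Condition again on the $T$ digits following each $j\in J$. When these $k-1$ words are distinct, they determine the order of the critical values. This order and the first digits of the $a_j$ and $b_j$ determine whether the chords are disjoint. By Lemma 4, exactly $2^{k-1}k^{k-2}$ choices of these digits work, since either end of each chord can be $a_j$. Each value of $(\alpha_j)_{j\in J}$ has conditional probability $k^{1-k}$. The expected number of seeds is therefore $2^{k-1}/k+O(\varepsilon)$.

*Step 3: (a), (b), (d) and (e) imply (c).* By Lemma 5, some $t$-class $A$ is an arc. Then $m^3(A)$ is a class and an arc of length $k^{3-t}$. If both $A$ and $m^3(A)$ met the set $\{a_{h+s}:h\in J,\ 1\le s\le3\}$, then $m^3(A)$ would contain two of the points in (d). So one of these two arcs, say $A'$, misses that set.

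Since $A'$ contains no critical value, each of the $k$ arcs of $m^{-1}(A')$ is a class. Choose one of them, $E$, that does not contain 0. It contains no $a_{h+1}$ or $a_{h+2}$ with $h\in J$. Its length is at least $k^{-t-1}$, so it contains all points whose expansion begins with some word $z$ of length $t+2$.

Fix $j\in J$, and take $i$ from (e) for this $z$. Then $a_i\in E$. None of $i,\dots,i+t$ is in $J$, so also $b_i\in E$.

For $0\le s\le T$, let $E_s$ be the component of $m^{-s}(E)$ containing $a_{i-s}$. As $0\notin E$, all its points begin with the digits $\alpha_{i-s}\cdots\alpha_{i-1}$. It contains no critical value: for $s=0,1$ by the choice of $E$, and for $s\ge2$ by (e). So for $s<T$ the arc $E_{s+1}$ lies in one sector, and $b_{i-s}\in E_s$ implies $b_{i-s-1}\in E_{s+1}$. Thus $a_{i-T}$ and $b_{i-T}$ have the same first $T$ digits.

This property propagates backward. Suppose it holds at the index $l+1$, and $l\notin J$. By (b), the closed interval between $a_{l+1}$ and $b_{l+1}$ contains no critical value. Its image under $x\mapsto(\alpha_l+x)/k$ therefore lies in one sector. So $b_l=(\alpha_l+b_{l+1})/k$, and the property holds at $l$. This proves (c). ∎

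**Proposition 11.** *Over all base words, there are $O(\varepsilon Q)$ $\emptyset$-valid diagrams with fewer than $k-1$ minors. For $M=1$ there are $(2^{k-1}+O(\varepsilon))Q$ with exactly $k-1$ minors, and all but $O(\varepsilon Q)$ of these are the diagrams of good seeds.*

*Proof.* By Proposition 9, the total number of $\emptyset$-valid diagrams is $\sum_\alpha Z_M$. Families of type $\mathbb Z/n$ with at most $k-2$ sets $P_i\ne\{a_i\}$ contribute $O(n^{k-2}k^n)=O(Q/n)$. Every other such family consists of a seed together with, for each $j\in J$, a nonempty set of indices $r\ge1$ for which $b_j^r=b_j$. So the total is
$$\bigl((2^M-1)^{k-1}2^{k-1}+O(\varepsilon)\bigr)Q.$$

Now take a good seed and such a choice of nonempty sets. Define $b_i^r$ to be $b_i$ or $a_i$, according to the choice made for $r$ at the first element of $J$ at or after $i$. This is a family in $W(J)$, so it gives a $J$-valid diagram.

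Let $j\in J$. By (a), (b) and (c), no other $a_h$ lies between $a_{j+1}$ and $b_{j+1}$. Since blocks do not interleave, no other $b_h$ does either. So $B_{j+1}$ is tight and $j$ is a minor. By Lemma 8, the diagram is $\emptyset$-valid and $J$ is exactly its set of minors.

Hence different data give different diagrams. By Lemma 10, these diagrams account for all but $O(\varepsilon Q)$ of the total. ∎

## 6. Proof of Theorem 3

Put $v=qc$ and $M=v-1$. We count indexed portraits $(A_i)_{i\in\mathbb Z/n}$ and divide by $n$ at the end. Using first digits and the order of $[0,1)$, the terms split, tight and minor apply to the sets $A_i$.

### Step 1: portraits with few minors

Some $A_i$ is split, since distinct vertices have distinct expansions. As in Lemma 8(1), there is a minor $j$. Label $A_{j+1}$ by $0,\dots,M$ in increasing order, and transport the labels by $m$ around the cycle to $A_j$. Then $S_\emptyset$ agrees with $m$ except possibly on $A_j$. Since $A_{j+1}$ is tight, we obtain an $\emptyset$-valid diagram with the same minors.

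On $A_j$, the map $m$ adds $pc$ to the label modulo $v$. So the diagram and $j$ determine all the expansions, and hence the portrait. By Proposition 11, only $O(\varepsilon Q)$ indexed portraits have fewer than $k-1$ minors.

### Step 2: skeletons

Consider an $\emptyset$-valid diagram with two symbols in each block and a set $J$ of $k-1$ minors. Consecutive minors $j',j$ bound a *segment* $(j',j]$, over which the two rows form two *strands*. Exchanging the labels of the two strands over one segment preserves validity, because the blocks following minors are tight. This defines an action of $(\mathbb Z/2)^{k-1}$, which is free because the blocks at minors are split. Call its orbits *skeletons*.

By Proposition 11 there are $(1+O(\varepsilon))Q$ skeletons, and all but $O(\varepsilon Q)$ of them come from good seeds.

By Lemmas 7 and 8, the $2n$ symbols of a skeleton are realized by distinct points of a family in $W(J)$. This orders them linearly. Within a block it is the lexicographic order of the digits up to the next minor, so the order does not depend on the labels.

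Now take an indexed portrait with a set $J$ of $k-1$ minors. Its diagram is $J$-valid, so it gives a family in $W(J)$. The $k-1$ critical sets $P_j$, $j\in J$, form a critical portrait. Every other $P_i$ lies in a sector, so $m$ is injective on it. Hence every $P_i$ has exactly two points.

This divides each $A_i$ into two parts. Vertices in the same part have the same digits up to and including the next minor, and they compare in the same way with all vertices outside the part. Collapsing each part to one symbol gives a skeleton, which depends only on the indexed portrait.

Each part is a run of consecutive vertices on which $m$ is increasing. At a minor $j$, preservation of cyclic order forces $m$ to send one part to the first $r_j$ vertices of $A_{j+1}$ and the other part to the remaining ones, for some $1\le r_j\le v-1$.

### Step 3: rebuilding portraits

An *inflation* of a skeleton is a choice, for each segment $(j',j]$, of a "first" strand and of a number $r_j\in\{1,\dots,v-1\}$. By Step 2, a portrait with $k-1$ minors determines a skeleton and an inflation.

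Conversely, given an inflation, replace each symbol of the first strand by a run of $r_j$ consecutive copies, and each symbol of the other strand by a run of $v-r_j$ copies. Define a successor map $S$ that is increasing on each run:

* For $i\notin J$, it maps each run onto the next run of the same strand.
* For $j\in J$, it maps the run of the first strand onto the first $r_j$ elements of block $j+1$, and the other run onto the rest.

The map $S$ preserves cyclic order on each block, and the blocks do not interleave.

Rule (2) now holds, with $S$, for all pairs of distinct elements. For different blocks, it follows from validity and tightness in the skeleton. Within a run, it holds because $S$ is increasing. For the two runs of one block, it follows from their lexicographic order.

So the digit sequence $\omega(x)$ of the $S$-orbit of $x$ is weakly increasing in $x$. If $\omega$ is injective, the points $0.\omega(x)$ form the unique portrait with this skeleton and inflation. If $\omega$ is not injective, there is no such portrait.

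Suppose the skeleton comes from a good seed. Then $\omega$ separates elements of different blocks $i\ne h$. Indeed, the windows have total length $O(\sqrt n)$, so for some $s$ both $[i+s,i+s+T)$ and $[h+s,h+s+T)$ avoid them. By (c), the digits there are those of $\alpha$. By (b), the two words differ.

It remains to consider ties within a block. A *gap* is an ordered pair of cyclically consecutive elements of a block. It is a *cut* if its ends lie in different runs. Each block has two cuts. One of them is the *outer gap*, from the last element to the first.

The map $S$ permutes the gaps. The ends of a cut have different sequences $\omega$, while the ends of any other gap have equal digits. Since $\omega$ is weakly increasing, it is injective on every block if and only if **every $S$-orbit of gaps contains a cut**.

### Step 4: counting inflations

List the minors as $j_0>j_1>\dots>j_{k-2}$, and put $j_{k-1}=j_0-n$. Number the gaps of block $j_0+1$ by $\mathbb Z/v$ in cyclic order, giving the outer gap an arbitrary number $s_0$. Pull this numbering back by $S$ for $n$ steps. Let $s_l$ be the resulting number of the outer gap of block $j_l+1$.

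Over the segment $(j_l,j_{l-1}]$, the cuts have the numbers $s_{l-1}$ and $s_l'=s_{l-1}+r_{j_{l-1}}$. We have $s_l=s_{l-1}$ if the first strand is the lower one in block $j_l+1$, and $s_l=s_l'$ otherwise.

Thus the pairs (inflation, $s_0$) correspond bijectively to walks of $k-1$ steps in $\mathbb Z/v$, where step $l$ chooses any $s_l'\ne s_{l-1}$ and then chooses $s_l\in\{s_{l-1},s_l'\}$.

The return map $S^n$ rotates a block by $s_{k-1}-s_0$ places, so we require $s_{k-1}=s_0+pc$. The orbits of gaps then correspond to the residue classes modulo $c$. So we also require that $s_0,s_1',\dots,s_{k-1}'$ meet every class.

Let $Y\subset\mathbb Z/v$ be a union of $i\ge1$ classes, and put $y=|Y|=qi$. The walks that use only elements of $Y$ have transfer matrix $B=(y-2)\,\mathrm{Id}+\mathbf E$, where $\mathbf E$ is the $y\times y$ matrix of ones. We have
$$B^{k-1}=(y-2)^{k-1}\,\mathrm{Id}+\frac{(2y-2)^{k-1}-(y-2)^{k-1}}{y}\,\mathbf E.$$
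The sum of the entries $(s_0,s_0+pc)$ over $s_0\in Y$ is $\tau(y)$. Apply inclusion–exclusion over $Y$, and divide by the $v$ choices of $s_0$. Each skeleton coming from a good seed yields exactly
$$\frac1v\sum_{i=1}^c(-1)^{c-i}\binom ci\tau(qi)=(k-1)!\,\gamma$$
indexed portraits. Every other skeleton yields a bounded number.

The number of indexed portraits is therefore $((k-1)!\,\gamma+O(\varepsilon))Q$. Dividing by $n$ gives the asymptotic formula.

Finally, the alternating sum is a $c$-th finite difference of $\tau$, since $\tau(0)=0$. The polynomial $\tau$ has degree $k$ if $q=1$ and degree $k-1$ if $q>1$. So $\gamma=0$ outside Kiwi's range.

Inside that range there is an admissible walk. Stay at $s_0$ while the $s_l'$ visit the other $c-1$ classes, and if $q>1$ reserve the last step to move to $s_0+pc$. Hence $\gamma>0$. ∎

## 7. Interpretation by external rays

This section is not used in the proofs above. We quote the following result [K, Ch. 2]. For every critical portrait there is a monic polynomial of degree $k$ in the shift locus with this property: periodic angles whose orbits avoid the chords and follow the same sequence of sectors have rays that land at a common point.

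**Proposition 12.** *For every portrait $\{A_i\}$ there is a polynomial of degree $k$ such that, for each $i$, the rays with angles in $A_i$ land at a common point, possibly together with other rays.*

*Proof.* Take a maximal set of disjoint critical chords that miss the hulls of the $A_i$. By the quoted result, it suffices to show that there are $k-1$ of them. By maximality, $m$ is injective on the part of $\mathbb T$ in each complementary region.

Let $(x,x')$ be a component of $\mathbb T\setminus A_i$, and let $U$ be the region adjacent to the corresponding side. Follow the boundary of $U$ from $x$ to $x'$. The image starts in the arc $(m(x),m(x'))$. It cannot jump out of this arc along a chord, because the image of that chord is a point or is unlinked with $A_{i+1}$. By injectivity, it cannot reach $m(x')$ before the end. So $m(U\cap\mathbb T)\subset(m(x),m(x'))$.

These image arcs are disjoint for different sides of $A_i$. Hence $m$ remains injective on every region after $A_i$ is deleted. Delete all the $A_i$ in turn. Each remaining region has length at most $1/k$, so there are $k-1$ critical chords. ∎

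Thus every partner of $a_0$ is compatible with $a_0$ in the sense of [PZ1]. Conversely, suppose $R(O)=0$ and the rays at $a_0$ and $b\notin O$ land together. The landing point has exact period $n$, since otherwise the rays of $O$ would form a portrait. So the $n$ pairs of rays are disjoint, and $b$ is a partner. Therefore, **when $R(O)=0$, exactly $Z(O)-1$ angles are compatible with $a_0$.** For prime $n$, this covers every orbit that is not a rotation cycle.

## References

[BFHM] B. Burdette, C. Falcione, C. Hale, J. Mayer, *Unicritical and maximally critical laminations*, arXiv:2303.17668.

[CHMMO] D. Cosper, J. Houghton, J. Mayer, L. Mernik, J. Olson, *Central strips of sibling leaves in laminations of the unit disk*, arXiv:1408.0223.

[EMS] D. Eberlein, S. Mukherjee, D. Schleicher, *Rational parameter rays of the Multibrot sets*, arXiv:1410.6729.

[G] L. Goldberg, *Fixed points of polynomial maps I: Rotation subsets of the circles*, Ann. Sci. École Norm. Sup. 25 (1992), 679–685.

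[GR] I. Gessel, C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.

[K] J. Kiwi, *Rational rays and critical portraits of complex polynomials*, arXiv:math/9710212.

[M] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set: an expository account*, arXiv:math/9905169.

[MMQW] J. Mayer, M. Moorman, G. Quijano, M. Williams, *Counting rotational sets for laminations of the unit disk from first principles*, arXiv:2309.11660.

[PZ1] C. L. Petersen, S. Zakeri, *On combinatorial types of periodic orbits of the map x ↦ kx (mod ℤ)*, arXiv:1712.04506.

[PZ2] C. L. Petersen, S. Zakeri, *Lemon limbs of the cubic connectedness locus*, arXiv:2504.19081.

[T] W. Thurston, *On the geometry and dynamics of iterated rational maps*, in Complex Dynamics: Families and Friends, A K Peters, 2009.

[Z] S. Zakeri, *Cyclic permutations: degrees and combinatorial types*, arXiv:1909.03300.
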